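# An explicit height growth gap for entire anisotropic minimal graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every nonaffine entire anisotropic minimal graph $u:\mathbb R^n\to\mathbb R$ satisfies $\sup_{B_R}u\ge cR^{1+\alpha}$ and $\inf_{B_R}u\le -cR^{1+\alpha}$ for all large $R$. The exponent is $\alpha=\exp(-(2\kappa)^{C(n)})$, where $\kappa$ is the ellipticity ratio of the integrand. The same inequality gives a one-sided polynomial gradient estimate for entire solutions. The integrand need not be even or close to area, and the proof uses no compactness argument.

## 1. Introduction

Let $n\ge2$. Let $\Phi:\mathbb R^{n+1}\setminus\{0\}\to(0,\infty)$ be smooth and positively one-homogeneous, with
$$\lambda|\xi|^2\le D^2\Phi(z)[\xi,\xi]\le\Lambda|\xi|^2\qquad(|z|=1,\ \xi\perp z),$$
where $0<\lambda\le\Lambda$. Put $\kappa=\Lambda/\lambda$ and $\varphi(\cdot)=\Phi(-\,\cdot\,,1)$. An *entire solution* is a smooth function $u:\mathbb R^n\to\mathbb R$ with
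$$\operatorname{div}D\varphi(Du)=0 .$$
We write $B^n_R(x)$ for balls in $\mathbb R^n$ and $B_s(X)$ for balls in $\mathbb R^{n+1}$.

### Known results

Entire solutions are affine for $n=2$ (Jenkins [Je]) and $n=3$ (Simon [S2]). They are also affine for $n\le7$ if $\Phi$ is close to area in $C^3$ [S2], or only in $C^2$ (Chen–Lan [CL]). For $n=4$ and each $\gamma\in(0,\frac12)$, Mooney and Yang [MY2] constructed an integrand and an entire solution with $\sup_{B^n_R}u\sim R^{1+\gamma}$.

For general $n$ and $\Phi$, the best results I know are the following.

* Simon's gradient estimate [S1], as recalled in [WWXZ], is
$$|Du(x)|\le\exp\Big(C_1+C_2\,\frac{\sup_{B^n_R(x)}u-u(x)}{R}\Big),\qquad C_i=C_i(n,\Phi).\tag{1.1}$$
It implies that entire solutions with one-sided linear growth are affine.
* Yang [Y] proved a conjecture from [MY1]: there is $\alpha(n,\Phi)>0$ such that every nonaffine entire solution has $\sup_{B^n_R}|Du|\ge cR^{\alpha}$ for large $R$. The exponent comes from a compactness argument for the fixed integrand, and is not effective.

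Together these give the height bound $\sup_{B^n_R}u\ge cR\log R$ for nonaffine solutions.

More is known for the area integrand. Bombieri and Giusti [BG] proved a polynomial gradient estimate for entire solutions, and Ecker and Huisken [EH] proved flatness when $|Du|=o(|x|)$. Du and Yang [DY] obtained a version of the latter result for integrands $C^3$-close to area.

### New results

Let $\Sigma$ be the graph of $u$ and $\nu$ its upward unit normal. Write $\Sigma_s(X)=\Sigma\cap B_s(X)$. The *flatness radius* at $X\in\Sigma$ is
$$r(X)=\sup\{s>0:\ |\nu(Y)-\nu(Y')|\le\tfrac1{10}\ \text{ for all }Y,Y'\in\Sigma_s(X)\}.$$
It is positive, and it is finite unless $u$ is affine (see §2).

**Theorem A.** *There is a computable constant $C(n)$ such that the following holds with*
$$p=(2\kappa)^{C(n)},\qquad \alpha=e^{-p}.$$
*For every entire solution $u$, every $X=(x,u(x))$ and every $R>0$,*
$$\big(1+|Du(x)|^2\big)^{\frac1{2p}}\,\max\Big\{1,\frac{R}{r(X)}\Big\}^{\alpha}\le 2\Big(1+\frac{\sup_{B^n_R(x)}u-u(x)}{R}\Big).\tag{1.2}$$

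**Corollary B.** *If $u$ is a nonaffine entire solution, there are $c,R_0>0$ such that for all $R\ge R_0$,*
$$\sup_{B^n_R}u\ge cR^{1+\alpha},\qquad \inf_{B^n_R}u\le-cR^{1+\alpha},\qquad \frac1{|B^n_R|}\int_{B^n_R}|Du|\,dx\ge cR^{\alpha}.$$
*In particular, an entire solution with $\sup_{B^n_{R_j}}u=o(R_j^{1+\alpha})$ along one sequence $R_j\to\infty$ is affine.*

Each of these three bounds implies the main theorem of [Y]. The improvements are as follows.

1. The power gap holds for the height, with a bound on one side only. The previous bound was $R\log R$.
2. The exponent is effective and depends only on $n$ and $\Lambda/\lambda$. No modulus of continuity of $D^2\Phi$ enters. This supplies the explicit lower bound left open in the final remark of [Y].
3. For entire solutions, the exponential estimate (1.1) improves to the polynomial estimate
$$|Du(x)|\le 2^p\Big(1+\frac{\sup_{B^n_R(x)}u-u(x)}{R}\Big)^{p}.$$

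The examples of [MY2] show that $\alpha$ cannot depend on $n$ alone. I do not claim that the dependence on $\kappa$ obtained here is optimal.

### Method and credit

We prove a Hardy inequality on $\Sigma$ with weight $r^{-2}$ (§4). It yields a chain of flat balls of geometrically growing radii along which $\nu\cdot e_{n+1}$ decays like a power (§5). We then follow the distance between $\Sigma$ and a vertical translate of $\Sigma$ along the same chain (§6). Staying on one chain removes the need for a global Harnack inequality on $\Sigma$.

The idea that a planar piece forces flatness comes from [Y], where it rests on the wall-contact principle of De Philippis and Maggi [DPM]. Lemmas 3.1 and 4.1 are quantitative substitutes with different proofs. De Giorgi iteration on the tilt by means of stability follows Bellettini [Be]. Averaging one-dimensional Hardy inequalities is a device of Davies [Da], and the exponential weights are Agmon's [Ag]. For area minimizers, Lohkamp [Lo] used Hardy inequalities and conformal metrics built from a regularity scale.

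## 2. Preliminaries

**Constants.** The letter $C$ denotes dimensional constants. The letter $K$ denotes a number in $[1,(2\kappa)^{C(n)}]$ that depends only on $n$ and $\kappa$. Both may change from line to line. The numbers $K_1,K_2,\dots$ are fixed constants of the same type as $K$.

**Normalization.** Divide $\Phi$ by $\lambda$. Then $\Phi-|\cdot|$ and $\kappa|\cdot|-\Phi$ are convex and one-homogeneous. Subtracting a linear function from $\Phi$ changes neither the equation nor $D^2\Phi$, so we may assume $\Phi\ge|\cdot|$. Convexity of $\kappa|\cdot|-\Phi$ gives $\Phi(z)+\Phi(-z)\le2\kappa|z|$. Hence $\Phi\le 2\kappa|\cdot|$ and $|D\Phi|\le2\kappa$. The two convexity properties also give
$$\tfrac12|a-b|^2\le\Phi(a)-D\Phi(b)\cdot a\le\tfrac\kappa2|a-b|^2\qquad(|a|=|b|=1).\tag{2.1}$$

Let $E=\{x_{n+1}<u(x)\}$, and let $\mu$ be $\mathcal H^n$ restricted to $\Sigma$. Integrals are taken with respect to $\mu$ unless indicated otherwise. Test functions are Lipschitz with compact support.

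Translations and dilations preserve the class of entire solutions. So does the *reflection* $u\mapsto-u(-\,\cdot)$, with the same $\Phi$. It replaces $E$ by $-(\mathbb R^{n+1}\setminus\overline E)$, and the new normal at $-X$ is $\nu(X)$.

**Calibration.** The field $Z=D\Phi(-Du(x),1)$ is divergence-free on $\mathbb R^{n+1}$. It satisfies $Z\cdot a\le\Phi(a)$ for all $a$, and $Z\cdot\nu=\Phi(\nu)$ on $\Sigma$.

Let $O$ be a bounded Lipschitz domain with outer normal $\nu_O$, and let $V$ be smooth and divergence-free near $\overline O$. The divergence theorem on $E\cap O$ gives
$$\int_{\Sigma\cap O}V\cdot\nu\le\int_{\overline E\cap\partial O}(-V\cdot\nu_O)_+\,d\mathcal H^n.\tag{2.2}$$
Taking $V=Z$, we obtain
$$\mu(O)\le2\kappa\,\mathcal H^n(\overline E\cap\partial O),\qquad \mu(B_s(X))\le Ks^n.\tag{2.3}$$

We derive a Sobolev inequality as in [Y]. Let $U\subset\Sigma$ be a bounded smooth domain. By the isoperimetric theorem [Fe, 4.2.10], $\partial U$ bounds a compactly supported integral current of mass at most $C\mathcal H^{n-1}(\partial U)^{n/(n-1)}$. The flux of $Z$ through this current equals its flux through $U$. Hence $\mu(U)\le K\mathcal H^{n-1}(\partial U)^{n/(n-1)}$. The coarea formula then gives $\|\psi\|_{n/(n-1)}\le K\|\nabla\psi\|_1$ for test functions on $\Sigma$. Applying this to $\psi^2$ and using Hölder's inequality yields
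$$\int\psi^2\le K\,\mu(\{\psi\neq0\})^{2/n}\int|\nabla\psi|^2.\tag{2.4}$$

**The Jacobi operator.** Let $A$ be the second fundamental form of $\Sigma$, and put
$$P=D^2\Phi(\nu)|_{T\Sigma},\qquad L=\operatorname{div}_\Sigma(P\nabla\,\cdot),\qquad Q=\operatorname{tr}(PA^2),\qquad|\xi|_P^2=P\xi\cdot\xi .$$
Then $Q\ge|A|^2$ and $|\xi|^2\le|\xi|_P^2\le\kappa|\xi|^2$. Translation invariance gives the standard identity
$$(L+Q)(\nu\cdot N)=0$$
for every constant vector $N$; see [DY, §2] or [Y, §2]. In particular,
$$f=\nu\cdot e_{n+1}=(1+|Du|^2)^{-1/2}$$
is a positive solution of $Lf=-Qf$. Testing this equation with $\zeta^2/f$ gives the stability inequality
$$\int Q\zeta^2\le\int|\nabla\zeta|_P^2.\tag{2.5}$$
For smooth $g$ and $w=(g-k)_+$, integration by parts gives
$$\int|\nabla(w\zeta)|_P^2=\int w^2|\nabla\zeta|_P^2-\int\zeta^2w\,Lg.\tag{2.6}$$

**Lemma 2.1.** *Let $X\in\Sigma$ and $s>0$.*

*(a) If $g$ is smooth and $Lg\ge0$ on $\Sigma_s(X)$, then $g_+(X)^2\le Ks^{-n}\int_{\Sigma_s(X)}g_+^2$.*

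*(b) There is $K_1$ such that, if $|N|=1$ and $s^{-n}\int_{\Sigma_s(X)}|\nu-N|^2\le1/K_1$, then $r(X)\ge s/2$.*

*Proof.* Take $X=0$ and $s=1$. Suppose that a smooth function $G$ satisfies
$$\int_{\{G>l\}}\zeta^2|\nabla G|^2\le\frac K{l-k}\int(G-k)_+^2|\nabla\zeta|^2\qquad(1\le k<l\le2)\tag{2.7}$$
for test functions $\zeta$ on $\Sigma_1$. Put
$$k_j=2-2^{-j},\qquad s_j=\tfrac12(1+2^{-j}),\qquad I_j=\int_{\Sigma_{s_j}}(G-k_j)_+^2 .$$
Let $\zeta$ be a standard cutoff between $B_{s_{j+1}}$ and $B_{s_j}$, and let $\psi=\zeta(G-k_{j+1})_+$. Then $\int|\nabla\psi|^2\le K8^jI_j$ and $\mu(\{\psi\ne0\})\le4^{j+1}I_j$. By (2.4),
$$I_{j+1}\le K32^jI_j^{1+2/n}.$$
Consequently, if $I_0\le1/K$ for a suitable $K$, then $I_j\to0$ and $G\le2$ on $\Sigma_{1/2}$.

(a) By (2.6), every positive multiple of $g$ satisfies (2.7). The claim follows by homogeneity.

(b) Let $g=1-\nu\cdot N=\frac12|\nu-N|^2$. Then $Lg=Q(1-g)$ and $|\nabla g|^2\le Q$. Insert $(g-k)_+\zeta$ in (2.5) and use (2.6). This gives
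$$(1-k)\int\zeta^2Q\,(g-k)_+\le\int(g-k)_+^2|\nabla\zeta|_P^2 .$$
Thus $G=1600g$ satisfies (2.7). Also $I_0\le C\int_{\Sigma_1}|\nu-N|^2$. For a suitable $K_1$ we conclude that $G\le2$ on $\Sigma_{1/2}$, that is, $|\nu-N|\le\frac1{20}$ there. ∎

**Charts.** Given a point and a unit vector $N$, we use orthonormal coordinates $(y,h)\in N^\perp\times\mathbb R$ centered at that point, with $h$ increasing in the direction $N$. Write $\Delta_a=\{y:|y|<a\}$.

Let $X\in\Sigma$, let $s\le r(X)$, and take $N=\nu(X)$. In the cylinder $\{|y|<s/2,\ |h|<s/2\}$ we have
$$E=\{h<v(y)\},\qquad v(0)=0,\quad Dv(0)=0,\quad|Dv|\le\tfrac19,\tag{2.8}$$
for a smooth function $v$. Indeed, $\nu\cdot N>0$ on $\Sigma_s(X)$, so each line parallel to $N$ meets $\Sigma_s(X)$ at most once. The implicit function theorem continues the local graph through $X$ over $\Delta_{s/2}$, with slope at most $\frac19$.

The graph of $v$ has zero anisotropic mean curvature, so the field $D\Phi(-Dv,1)$ is divergence-free. Hence the first derivatives of $v$ solve
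$$\sum_{i,j\le n}\partial_i\big(\Phi_{ij}(-Dv,1)\,\partial_jw\big)=0.\tag{2.9}$$
This equation has ellipticity ratio at most $2\kappa$. Moser's Harnack inequality [GT, Theorem 8.20 and the remark following it] states that a positive solution in $\Delta_{4a}$ satisfies
$$\sup_{\Delta_a}w\le e^{K}\inf_{\Delta_a}w.\tag{2.10}$$

If $r(X)=\infty$, then $Dv$ is a bounded entire solution of (2.9). It is constant by (2.10), so $u$ is affine. For nonaffine $u$, therefore, $r$ is finite, and its definition gives $|r(X)-r(Y)|\le|X-Y|$.

## 3. A clearing lemma

Fix coordinates $(y,h)$ with axis $N$. Let $v$ be smooth on $\Delta_2$ with $|Dv|\le1$, and put
$$q=v(y)-h,\qquad\omega=-Dq/|Dq|.$$
Assume that $D\Phi(\omega)$ is divergence-free. This holds if $v$ is constant or comes from a chart (2.8).

In this section $E$ is the subgraph of an arbitrary entire solution, which need not be related to $v$. Define its slices by
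$$E(s)=\{y\in\Delta_1:\ (y,v(y)-s)\in\overline E\}.$$

For $0<k\le1$ and $0<s\le2k$, set
$$\tilde q=q+k|y|^2,\qquad\tilde\omega=-D\tilde q/|D\tilde q|,\qquad O_s=\{q>0,\ \tilde q<s\}.$$
The boundary of $O_s$ consists of a *base* in $\{q=0\}$ and a *lid* in $\{\tilde q=s\}$. On $\overline{O_s}$ we have $|\tilde\omega-\omega|\le3k$.

Apply (2.2) with $V=Z-D\Phi(\omega)$. By (2.1), $V\cdot\nu\ge\frac12|\nu-\omega|^2$ on $\Sigma$. On the lid the outer normal is $-\tilde\omega$, and
$$V\cdot\tilde\omega\le\Phi(\tilde\omega)-D\Phi(\omega)\cdot\tilde\omega\le Kk^2 .$$
Therefore
$$\int_{\Sigma\cap O_s}|\nu-\omega|^2\le Kk^2\,\mathcal H^n(\overline E\cap\text{lid})+K\,\mathcal H^n(\overline E\cap\text{base}).\tag{3.1}$$

**Lemma 3.1.** *There is $K_2$ such that, if $0<k\le1$ and $\int_0^k|E(s)|\,ds\le k/K_2$, then*
$$\big|E\cap\{|y|<\tfrac12,\ 0<q<\tfrac k4\}\big|\le K\,|E(0)|/k .$$

*Proof.* For $0<s\le k$ we have $O_s\subset\{|y|<1\}$. Let
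$$m(s)=|E\cap O_s|,\qquad b(s)=m'(s)+k^{-2}|E(0)|.$$
The function $m$ is Lipschitz. For almost every $s$, its derivative is the measure of the projection of $\overline E\cap\text{lid}$ to $N^\perp$. So (2.3) and (3.1) give
$$\mu(O_s)\le Kb,\qquad\int_{\Sigma\cap O_s}|\nu-\tilde\omega|^2\le Kk^2b .$$

The change of variables $(y,h)\mapsto(y,\tilde q)$ preserves volume. Let $\mathsf V_1,\dots,\mathsf V_{n+1}$ be the total variations of the partial derivatives of $\chi_{E\cap O_s}$ in the new variables. The first $n$ coordinate vector fields have length at most $4$ and are orthogonal to $\tilde\omega$. The lid therefore does not contribute to $\mathsf V_i$ for $i\le n$. By Cauchy–Schwarz,
$$\mathsf V_i\le4\int_{\Sigma\cap O_s}|\nu-\tilde\omega|+C|E(0)|\le Kkb\qquad(i\le n).$$
Also $\mathsf V_{n+1}\le Kb$. The Gagliardo–Nirenberg product inequality in $\mathbb R^{n+1}$ gives
$$m^n\le\prod_{i=1}^{n+1}\mathsf V_i\le Kk^nb^{n+1}.$$
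In terms of $z=m/k$, this reads
$$z^{n/(n+1)}\le K_*\big(kz'+k^{-2}|E(0)|\big)\quad\text{a.e. on }(0,k),$$
for a fixed constant $K_*$ of type $K$.

Put $K_2=(5(n+1)K_*)^{n+1}$. The hypothesis gives $z\le1/K_2\le1$. Suppose that $z(k/2)>2K_*k^{-2}|E(0)|$. Since $z$ is nondecreasing and $z^{n/(n+1)}\ge z$, we get
$$kz'\ge \frac{z^{n/(n+1)}}{2K_*}>0\quad\text{a.e. on }(k/2,k).$$
Integration gives $z(k)\ge(4(n+1)K_*)^{-(n+1)}>1/K_2$, a contradiction.

Thus $m(k/2)\le2K_*|E(0)|/k$. The set in the statement lies in $E\cap O_{k/2}$. ∎

## 4. Flat pieces and a Hardy inequality

The next lemma says that if part of $\Sigma$ is close in measure to a flat disc, then all of $\Sigma$ is flat near the center of the disc.

**Lemma 4.1.** *There are $\eta,\tau\in[1/K,\frac1{10}]$ with the following property. Let $X\in\Sigma$, $s>0$ and $|N|=1$, and use coordinates centered at $X$ with axis $N$. If*
$$\mu\big(\{|y|<s,\ |h|<\eta s,\ |\nu-N|<\eta\}\big)\ge(1-\eta)|\Delta_s|,$$
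*then $r(X)\ge\tau s$.*

*Proof.* Take $X=0$ and $s=1$. We choose $\eta$ last, and no constant $K$ below depends on it. Let
$$S_t=\{y\in\Delta_1:(y,t)\in\overline E\}.$$

*Step 1: slices.* For $t\in[\eta,1]$, apply (2.2) with $O=\Delta_1\times(-t,t)$ and $V=Z-D\Phi(-N)$. Put $b=\Phi(N)+\Phi(-N)\ge2$.

Since $V\cdot N=Z\cdot N+\Phi(-N)$, we have $0\le V\cdot N\le b$ everywhere. So the top face contributes nothing, and the bottom face contributes at most $b|S_{-t}|$. The lateral face contributes at most $Kt$.

On $\Sigma$ we have $V\cdot\nu=\Phi(\nu)-D\Phi(-N)\cdot\nu\ge0$. This quantity is at least $b-4\kappa\eta$ where $|\nu-N|<\eta$. Hence
$$(b-4\kappa\eta)(1-\eta)|\Delta_1|\le b|S_{-t}|+Kt,$$
which gives $|\Delta_1\setminus S_{-t}|\le Kt$.

The hypothesis is invariant under the reflection of §2. Applying the last bound to the reflected solution gives
$$|S_t|\le Kt\qquad\text{for a.e. }t\in[\eta,1].\tag{4.1}$$

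*Step 2: closeness to a halfspace.* Fix $k\in[1/K,\frac14]$ so small that, whenever $\eta\le k$, (4.1) implies $\int_\eta^{3k}|S_t|\,dt\le k/K_2$. Assume $\eta\le k$, and choose $t_0\in(\eta,2\eta)$ with $|S_{t_0}|\le K\eta$.

Apply Lemma 3.1 with axis $-N$ and constant $v$, so that $q=h-t_0$. Adding the slab $\{0<h\le t_0\}$, we obtain
$$|E\cap\{h>0\}\cap B_{k/4}|\le K\eta .$$
The reflected solution satisfies the same bound. So, with $\Pi^-=\{h<0\}$,
$$|(E\,\triangle\,\Pi^-)\cap B_{k/4}|\le K\eta .$$

*Step 3: tilt.* Let $\zeta\ge0$ be a smooth cutoff between $B_{k/8}$ and $B_{k/4}$. Now take $V=Z-D\Phi(N)$. The divergence theorem gives
$$\int_\Sigma\zeta\,V\cdot\nu-\int_{\{h=0\}}\zeta\,V\cdot N\,d\mathcal H^n=\int_{\mathbb R^{n+1}}(\chi_E-\chi_{\Pi^-})\,V\cdot D\zeta\,dX\le K\eta .$$
Here $V\cdot N\le0$ everywhere, and $V\cdot\nu\ge\frac12|\nu-N|^2$ on $\Sigma$. Thus
$$\int_{\Sigma_{k/8}}|\nu-N|^2\le K\eta.$$
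For a sufficiently small $\eta=1/K$, Lemma 2.1(b) gives $r(0)\ge k/16=:\tau$. ∎

From now on $u$ is nonaffine, so $r$ is finite.

**Proposition 4.2.** *Every test function $\psi$ on $\Sigma$ satisfies*
$$\int\frac{\psi^2}{r^2}\le K\int|\nabla\psi|^2.\tag{4.2}$$
*Moreover, there is $K_3$ such that for every $X\in\Sigma$ and every locally Lipschitz $\psi$, with $s=r(X)$,*
$$\int_{\Sigma_s(X)}|\psi|\le Ks\int_{\Sigma_{K_3s}(X)}\big(|\nabla\psi|+|A||\psi|\big).\tag{4.3}$$

*Proof.* Fix a unit vector $N$ and let $U=\{Y\in\Sigma:|\nu(Y)-N|<\eta/2\}$. The orthogonal projection $\pi:U\to N^\perp$ is a local diffeomorphism. It pulls Lebesgue measure back to $\bar\mu=(\nu\cdot N)\mu$, and $\mu/2\le\bar\mu\le\mu$ on $U$.

For a unit vector $\xi\in N^\perp$, the lift of the constant field $\xi$ to $U$ is
$$V_\xi=\xi-\frac{\nu\cdot\xi}{\nu\cdot N}\,N,\qquad |V_\xi|\le2,\qquad|V_\xi\cdot N|<\eta .$$
Let $\gamma_\xi^t(Y)$ be its flow in $U$, with maximal forward existence time $\ell_\xi(Y)\in(0,\infty]$. Each map $\gamma^t_\xi$ is injective on its domain and preserves $\bar\mu$. If $\ell_\xi(Y)$ is finite, the trajectory converges to a point of $\Sigma\setminus U$.

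Let $\mathbf P$ be the uniform probability measure on the unit sphere of $N^\perp$. We claim that
$$\mathbf P\{\xi:\ \ell_\xi(Y)\le2r(Y)/\tau\}\ge\eta\qquad(Y\in U).\tag{4.4}$$
Suppose not. Put $s'=2r(Y)/\tau$ and center the coordinates at $Y$. The points $\gamma^t_\xi(Y)$ with $0\le t<s'<\ell_\xi(Y)$ lie in $U\cap\{|y|<s',\ |h|<\eta s'\}$. Their projection has measure at least $(1-\eta)|\Delta_{s'}|$. Lemma 4.1 then gives $r(Y)\ge\tau s'=2r(Y)$, which is absurd.

Assume first that $\psi$ vanishes outside $U$.

*Proof of (4.2) in this case.* On each maximal trajectory, the one-dimensional Hardy inequality gives
$$\int\psi^2\ell_\xi^{-2}\,dt\le4\int(V_\xi\psi)^2\,dt.$$
The preimage under $\pi$ of a line parallel to $\xi$ is a disjoint union of maximal trajectories. By the area formula and Fubini's theorem,
$$\int_U\psi^2\ell_\xi^{-2}\,d\bar\mu\le16\int_U|\nabla\psi|^2\,d\bar\mu .$$
Averaging over $\xi$ and using (4.4) gives (4.2).

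*Proof of (4.3) in this case.* Let $s=r(X)$ and $\ell=4s/\tau$. On $\Sigma_s(X)$ we have $r\le2s$. By (4.4), for almost every $Y\in U\cap\Sigma_s(X)$,
$$|\psi(Y)|\le\frac2\eta\int\int_0^{\min\{\ell,\ell_\xi(Y)\}}|\nabla\psi|(\gamma_\xi^tY)\,dt\,d\mathbf P(\xi).$$
These trajectories stay in $B_{K_3s}(X)$, where $K_3=1+8/\tau$. Integrate in $Y$ and use the invariance of $\bar\mu$. This gives (4.3), without the term $|A||\psi|$.

*The general case.* Take an $\eta/8$-net $\{N_j\}$ of the unit sphere with at most $K$ points. Put $\chi_j=(1-4|\nu-N_j|/\eta)_+$. Then
$$\max_j\chi_j\ge\tfrac12,\qquad|\nabla(\chi_j\psi)|\le K(|\nabla\psi|+|A||\psi|).$$
Apply the special case to each $\chi_j\psi$ and sum over $j$. This proves (4.3). It also proves (4.2), because $\int|A|^2\psi^2\le\kappa\int|\nabla\psi|^2$ by (2.5). ∎

Inserting a cutoff in (4.2) and using (2.3), we obtain
$$\int_{\Sigma_s(X)}r^{-2}\le Ks^{n-2}\qquad(X\in\Sigma,\ s>0).\tag{4.5}$$

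## 5. A chain along which $f$ decays

For $X,Y\in\Sigma$, define
$$\rho(X,Y)=\inf\int\frac{ds}r,$$
where the infimum is over curves in $\Sigma$ from $X$ to $Y$. Since $r$ is $1$-Lipschitz,
$$|X-Y|\le(e^{\rho(X,Y)}-1)\,r(X),\qquad e^{-\rho(X,Y)}\le\frac{r(Y)}{r(X)}\le e^{\rho(X,Y)}.\tag{5.1}$$
In particular, closed $\rho$-balls are compact. The function $\rho(X,\cdot)$ is locally Lipschitz, with gradient at most $1/r$. By (2.8), it is at most $1$ on $\Sigma_{r(X)/4}(X)$.

In the next two proofs we normalize so that $X=0$ and $r(X)=1$. We write $\rho=\rho(X,\cdot)$ and $F=f/f(X)$.

**Lemma 5.1.** *There is $T\in[8,K]$ such that the following holds with $\varepsilon=e^{-2T}$. For every $X\in\Sigma$ there is $Y\in\Sigma$ with*
$$\rho(X,Y)\le T+1,\qquad f(Y)\le(1-\varepsilon)f(X).$$

*Proof.* Let $T\ge8$, and suppose that $F>1-\varepsilon$ on $\{\rho\le T+1\}$. We show that $T\le K$. All constants below are independent of $T$.

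Put $g=2+(F-1)/\varepsilon$. Then $g(0)=2$. On $\{\rho\le T+1\}$ we have
$$g>1,\qquad Lg\le-\frac{Q}{2\varepsilon}.$$
Let $\Omega=\{\rho\le T\}\cap\Sigma_{K_3}$, and define
$$\zeta(Y)=\min\{1,(T+1-\rho(Y))_+\}\,\min\{1,(K_3+1-|Y|)_+\}.$$
Then $\zeta=1$ on $\Omega$, and $\int|\nabla\zeta|^2\le K$ by (2.3) and (4.5). Testing the inequality for $g$ with $\zeta^2/g$ and using Cauchy–Schwarz gives
$$\int_\Omega\Big(|\nabla\log g|^2+\frac{|A|^2}{\varepsilon g}\Big)\le K.\tag{5.2}$$

Define
$$\psi=\Big(1-\frac\rho T\Big)_+\Big(1-\frac{\log g}T\Big)_+,$$
with $\psi=0$ where $\rho\ge T$. Then $0\le\psi\le1$, and $g\le e^T$ wherever $\psi>0$. By (2.3), (4.5), (5.2) and Cauchy–Schwarz,
$$\int_{\Sigma_{K_3}}|\nabla\psi|\le\frac1T\int_\Omega\Big(\frac1r+|\nabla\log g|\Big)\le\frac KT,$$
$$\int_{\Sigma_{K_3}}|A|\psi\le K(\varepsilon e^T)^{1/2}=Ke^{-T/2}.$$
So (4.3) gives $\int_{\Sigma_1}\psi\le K/T$.

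On the other hand, $3-g$ is a subsolution of $L$. It equals $1$ at $0$ and is at most $2$ on $\Sigma_{1/4}$. Lemma 2.1(a) gives
$$\mu(\Sigma_{1/4}\cap\{g<3\})\ge1/K.$$
On this set $\psi\ge\frac12$. Hence $\int_{\Sigma_1}\psi\ge1/K$, and so $T\le K$. Taking $T$ just above this bound, and at least $8$, proves the lemma. ∎

The next lemma moves to a larger scale with almost no increase in $f$. The cost is only logarithmic in the allowed increase.

**Lemma 5.2.** *Let $X\in\Sigma$, $M\ge2$ and $0<\delta<1$. There is $Y\in\Sigma$ with*
$$r(Y)\ge Mr(X),\qquad f(Y)\le(1+\delta)f(X),\qquad\rho(X,Y)\le K\log(M/\delta).$$

*Proof.* Let $w=(1+\delta-F)_+$, so that $0\le w\le2$ and $w(0)=\delta$. Since $LF\le0$, (2.6) and (4.2) give
$$\int\frac{w^2\zeta^2}{r^2}\le K_4\int w^2|\nabla\zeta|^2\tag{5.3}$$
for all test functions $\zeta$.

Let $S\ge2$, and suppose that $r\le M$ on $\{w>0\}\cap\{\rho\le S\}$. Put $\sigma=(16K_4)^{-1/2}$ and
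$$\zeta(Y)=\min\{1,(S-\rho(Y))_+\}\,\exp\big(-\sigma\rho(Y)-\sigma|Y|/M\big).$$
Almost everywhere on $\{w>0\}$,
$$|\nabla\zeta|\le\frac{2\sigma\zeta}r+\frac1r\,e^{-\sigma(S-1)}e^{-\sigma|Y|/M}.$$
The first term can be absorbed into the left side of (5.3). For the second, we sum (4.5) over annuli of width $M/\sigma$. This gives
$$\int\frac{w^2\zeta^2}{r^2}\le Ke^{-2\sigma S}\int r^{-2}e^{-2\sigma|Y|/M}\le Ke^{-2\sigma S}M^{n-2}.$$

On $\Sigma_{1/4}$ we have $\zeta\ge e^{-2}$ and $r\le2$. By Lemma 2.1(a), the left side is therefore at least $\delta^2/K$. Hence $S\le K\log(M/\delta)$.

For any larger $S$ there must be a point with $\rho\le S$, $w>0$ and $r>M$. This point is the required $Y$. ∎

**Proposition 5.3.** *There are $K_5$ and $\beta\ge e^{-K}$ with the following property. Every $X_0\in\Sigma$ is the start of a sequence $(X_j)_{j\ge0}$ in $\Sigma$ such that, with $r_j=r(X_j)$,*
$$\rho(X_j,X_{j+1})\le K_5,\qquad r_{j+1}\ge2r_j,\qquad f(X_j)\le(r_0/r_j)^\beta f(X_0).$$

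*Proof.* Starting from $X_j$, apply Lemma 5.1. By (5.1), this reduces $r$ by a factor of at most $e^{T+1}$. Then apply Lemma 5.2 with $M=2e^{T+1}$ and $\delta=\varepsilon/2$, and call the resulting point $X_{j+1}$.

Since $\log(M/\delta)\le K$, the first two assertions hold. Moreover,
$$f(X_{j+1})\le(1+\varepsilon/2)(1-\varepsilon)f(X_j)\le e^{-\varepsilon/2}f(X_j).$$
By (5.1), $r_j\le e^{K_5j}r_0$. The third assertion follows with $\beta=\varepsilon/(2K_5)$. ∎

## 6. Distance to a vertical translate

Fix $t>0$ and put $E'=E-te_{n+1}$. This is the subgraph of the entire solution $u-t$, and $\overline{E'}\subset E$. For $X\in\Sigma$, define
$$d(X)=\operatorname{dist}(X,E')=\operatorname{dist}(X+te_{n+1},E)>0 .$$
We first prove a weak Harnack inequality for $d$. It does not require $\partial E'$ to be flat at the scale considered.

**Lemma 6.1.** *Let $X\in\Sigma$, $0<s\le r(X)$ and $0<a\le1$. If $d\ge as$ on $\Sigma_{s/100}(X)$, then $d\ge e^{-K}as$ on $\Sigma_{s/32}(X)$.*

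*Proof.* Rescale so that $X=0$ and $s=8$. We apply §3 to the set $E'$, with $v$ the chart function (2.8) of $\Sigma$. Let $\nu'$ and $\mu'$ be the upward normal and the surface measure of $\partial E'$.

The base of $O_{2k}$ lies in $\Sigma$, so it misses $\overline{E'}$. Thus $E'(0)=\varnothing$, and (3.1) on $O_{2k}$ gives
$$\int_{\{|y|<1,\ 0<q<k\}}|\nu'-\omega|^2\,d\mu'\le Kk^2\qquad(0<k\le1).\tag{6.1}$$

For $0<\sigma\le a$, the hypothesis implies that $E'(\sigma)$ misses $\Delta_{1/20}$. The relative isoperimetric inequality in $\Delta_1$ then gives
$$|E'(\sigma)|\le C\operatorname{Per}(E'(\sigma);\Delta_1).$$

Put
$$\vartheta=\min\Big\{\frac12,\frac1{2K_2|\Delta_1|}\Big\},\qquad k_j=\vartheta^ja,\qquad W_j=\{|y|<1,\ k_{j+1}<q<k_j\}.$$
In the volume-preserving coordinates $(y,q)$, the first $n$ coordinate fields have length at most $2$ and are orthogonal to $\omega$. Slicing, Cauchy–Schwarz and (6.1) therefore give
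$$\int_{k_{j+1}}^{k_j}\operatorname{Per}(E'(\sigma);\Delta_1)\,d\sigma\le C\int_{W_j}|\nu'-\omega|\,d\mu'\le Kk_j\,\mu'(W_j)^{1/2}.$$
Using the trivial bound $|E'(\sigma)|\le|\Delta_1|$ for $\sigma<k_{j+1}$, we obtain
$$\int_0^{k_j}|E'(\sigma)|\,d\sigma\le\frac{k_j}{2K_2}+Kk_j\,\mu'(W_j)^{1/2}.$$
The sets $W_j$ are disjoint, so $\sum_j\mu'(W_j)\le K$ by (2.3). Hence, for some $j\le K$, the right side is at most $k_j/K_2$.

By Lemma 3.1, the open set $E'$ does not meet $\{|y|<\frac12,\ 0<q<k_j/4\}$. Inside the chart cylinder, $E'\subset\{q>0\}$ and $|Dq|\le2$. It follows that $d\ge k_j/8$ on $\Sigma_{1/4}$. Finally, $k_j\ge e^{-K}a$. ∎

Define
$$\theta(X,s)=\min\Big\{1,\ \frac1s\inf_{\Sigma_{s/100}(X)}d\Big\}.$$
Lemma 6.1 gives
$$\theta(X,2s)\ge e^{-K}\theta(X,s)\qquad(s\le r(X)).\tag{6.2}$$
If $|X-Y|\le r(X)/100$, then $B_{r(Y)/100}(Y)\subset B_{r(X)/32}(X)$. So in this case the lemma gives $\theta(Y,r(Y))\ge e^{-K}\theta(X,r(X))$.

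For general $X,Y\in\Sigma$, divide an almost shortest curve into arcs of $\rho$-length at most $1/200$, and use (5.1). We obtain
$$\theta(Y,r(Y))\ge e^{-K(1+\rho(X,Y))}\,\theta(X,r(X)).\tag{6.3}$$

**Lemma 6.2.** *If $r(X)\ge100t$, then $d(X)\le e^Ktf(X)$.*

*Proof.* Use the chart (2.8) at $X$ with $s=100t$, and let $q=v(y)-h$. The function
$$w(y)=-Dq\cdot e_{n+1}=\sqrt{1+|Dv|^2}\;f(y,v(y))$$
is positive, and $w(0)=f(X)$. It is a constant plus a linear combination of first derivatives of $v$, so it solves (2.9). By (2.10), $w\le e^Kf(X)$ on $\Delta_{2t}$.

Integrating along the segment from $X$ to $X+te_{n+1}$ gives
$$d(X)\le|q(X+te_{n+1})|\le e^Ktf(X).\qquad∎$$

## 7. Proofs of the main results

**Proof of Theorem A.** If $u$ is affine, then $r=\infty$ and (1.2) is immediate. So let $u$ be nonaffine. Put
$$X_0=(x,u(x)),\qquad H=1+\frac{\sup_{B^n_R(x)}u-u(x)}R,\qquad t=HR,$$
and define $d$ and $\theta$ with this $t$.

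Points of $E$ over $B_R^n(x)$ lie at least $R$ below $X_0+te_{n+1}$. All other points of $E$ are at horizontal distance at least $R$ from it. Hence
$$d(X_0)\ge R.\tag{7.1}$$

Take the chain of Proposition 5.3. Extend it to $j<0$ by setting $X_j=X_0$ and $r_j=2^jr_0$. Let $J=e^{K_5}$. By (5.1), for all $j\in\mathbb Z$,
$$2r_j\le r_{j+1}\le Jr_j,\qquad |X_j-X_0|\le Jr_j,\qquad r_j\le r(X_j).$$
Moreover,
$$f(X_j)\le\min\{1,(r_0/r_j)^\beta\}\,f(X_0).\tag{7.2}$$
Put $\theta_j=\theta(X_j,r_j)$. By (6.2) for $j<0$ and (6.3) for $j\ge0$,
$$\theta_{j+1}\ge e^{-K}\theta_j\qquad(j\in\mathbb Z).\tag{7.3}$$

Let $i$ be the largest index with $r_i\le R/(4J)$. Then $r_i>R/(4J^2)$ and $B_{r_i/100}(X_i)\subset B_{R/2}(X_0)$. Since $d$ is $1$-Lipschitz, (7.1) gives $\theta_i=1$.

Let $m$ be the smallest index with $r_m\ge100t$. Then $m>i$, and
$$2^{m-1-i}\le r_{m-1}/r_i\le400J^2H.$$
So $m-i\le K+\log_2H$, and (7.3) yields
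$$\theta_m\ge(2H)^{-K}.$$

On the other hand, $r_m\ge100t\ge R$. Lemma 6.2 and (7.2) therefore give
$$\theta_m\le\frac{d(X_m)}{r_m}\le e^Kf(X_m)\le e^K\min\{1,(r_0/R)^\beta\}\,f(X_0).$$

Comparing the two bounds, we find a constant $K_6$ such that $\beta\ge e^{-K_6}$ and
$$\sqrt{1+|Du(x)|^2}\;\max\{1,R/r_0\}^\beta\le(2H)^{K_6}.$$
Take $K_6$-th roots, and choose $C(n)$ so that $p=(2\kappa)^{C(n)}\ge2K_6$. Then $1/K_6\ge1/p$ and $\beta/K_6\ge e^{-p}$. This proves (1.2).

Every constant above was obtained from dimensional constants by finitely many explicit operations, so $C(n)$ is computable. ∎

**Proof of Corollary B.** Let $r_0=r((0,u(0)))$, which is finite. By (1.2),
$$M_R:=\sup_{B_R^n}u-u(0)\ge\tfrac12r_0^{-\alpha}R^{1+\alpha}-R .$$
This gives the first bound. Applying it to the solution $-u(-\,\cdot)$ gives the second.

For the third bound, choose points of $\Sigma$ over $\overline{B^n_R}$ at the heights $u(0)+2jR$, for integers $0\le j\le M_R/(2R)$. The balls of radius $R$ about these points are disjoint and lie over $B^n_{2R}$. Each has $\mu$-measure at least $R^n/K$, by Lemma 2.1(a) with $g=1$. Hence, for large $R$,
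$$\int_{B^n_{2R}}\sqrt{1+|Du|^2}\,dx\ge\frac{M_RR^{n-1}}K\ge cR^{n+\alpha}.$$
Subtracting $|B^n_{2R}|$ from both sides proves the claim. ∎
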